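\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{The sharp regularity range for almost global existence\\ of elastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study 3-D nonlinear elastic waves whose initial data $(\nabla u_0,u_1)$ have size $\eps$ in the space of fields with $s$ ordinary and $b$ angular derivatives in $L^2$. Hidano and Zha proved almost global existence for $s=b=3$. We show that the solution exists, and stays of size $\eps$, up to the time $\exp(\kappa/\eps)$ whenever
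\[
b\le s\quad\text{and}\quad \frac{3}{2s}+\frac1b<1 .
\]
If the null condition fails, this statement is false for every other pair $(s,b)$. For $s=b$ the exact condition is thus $s>5/2$, and for very smooth data it is $b>1$. On the borderline $\frac3{2s}+\frac1b=1$, $b<s$, the logarithm of the shortest lifespan is comparable to $\eps^{-2/3}$, and beyond it solutions can blow up in polynomial time. For radial data we obtain almost global existence in $H^{s+1}\times H^s$ for all $s>3/2$, which is also optimal.\\
\emph{keywords}: Elastic waves; Keel-Smith-Sogge type estimates; angular regularity; almost global existence; blow-up
\end{abstract}

\section{Introduction and main results}
The weighted space-time $L^2$ estimates of Keel, Smith and Sogge \cite{KSS} (KSS estimates) make it possible to prove long time existence for nonlinear waves from decay in $|x|$ alone. Rodnianski's multiplier proof \cite[Appendix]{Sterbenz} extends to variable coefficients \cite{MS,HWY}, and Zha \cite{Zha} adapted it to elastic waves. Hidano and Zha \cite{HZ} refined this estimate and proved almost global existence when $(\nabla u_0,u_1)$ is small in $L^2$ together with three derivatives, each of which may be a translation or a rotation. For radial data they needed only two derivatives.

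In this paper we determine how many derivatives of each kind are required. The answer comes from a simple count. A wave with frequency $\lambda$, angular frequency $\ell$ and unit energy satisfies $|\nabla^2u|\le C\lambda^{3/2}\ell/|x|$. Almost global existence holds when the norm of the data, which carries the weight $\lambda^s+\ell^b$, beats the factor $\lambda^{3/2}\ell$. This is the condition $\frac3{2s}+\frac1b<1$. When it fails, narrow pulses break down earlier. The second condition, $b\le s$, reflects the quasilinear character of the equation: a wave of frequency $\lambda$ crossing a non-radial background acquires an angular frequency comparable to $\lambda$.

We recall the earlier work. Local existence for $u_0\in H^{s+1}$, $s>5/2$, is due to Hughes, Kato and Marsden \cite{HKM}. John proved blow-up of small radial solutions \cite{John84} and almost global existence \cite{John88}; see also Klainerman and Sideris \cite{KS}. Under the null condition, small solutions are global by Agemi \cite{Agemi} and Sideris \cite{Sideris}, and the regularity needed for this was lowered in \cite{HZ2,ZP}. An, Chen and Yin \cite{ACY} proved ill-posedness in $H^3$, following Lindblad's examples for wave equations \cite{Lindblad}. An, Chen and Yu \cite{ACYu} obtained local well-posedness below the classical threshold for a special class of materials.

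Two results on wave equations are close to ours. Wang \cite{Wang}, extending \cite{HWY,HJLW}, proved almost global existence of radial solutions of quasilinear wave equations at every regularity above scaling. Theorem \ref{t3} is the elastic counterpart of his theorem. Zhang and Zhou \cite{ZZ} recently proved global existence for scalar quasilinear equations with the null condition, for $\partial u(0)\in H^{5/2+}$ with slightly more than two angular derivatives in $H^{1/2+}$. They also use KSS estimates and an angular Littlewood--Paley decomposition. Their equation and their class of data differ from ours.

The rest of this section states four theorems: a KSS estimate, almost global existence in general and in the radial case, and the sharpness of these results. They are proved in this order in Sections \ref{s2}--\ref{s5}.

\subsection{A space-time $L^2$ estimate for perturbed elastic waves}
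We write $r=|x|$, $\omega=x/r$, $\partial=(\partial_t,\nabla)$ and $S_\tau=[0,\tau]\times\R^3$, and we sum over repeated indices. Let $0<c_2<c_1$ and
\[
Lv=\partial_t^2v-c_2^2\Delta v-(c_1^2-c_2^2)\nabla\nabla\cdot v,\qquad
(L_hv)^i=(Lv)^i+\partial_l\big(h^{ij}_{lm}\partial_mv^j\big).
\]
For a fixed $0<\delta<1$, and for $T\ge2$ and $0<\tau\le T$, put
\begin{gather*}
W=r^{\delta-1}(1+r)^{-\delta}+T^{-1},\\
\|v\|_{X(\tau)}=\|\partial v\|_{L^\infty_tL^2_x(S_\tau)}+(\log T)^{-1/2}\|W^{1/2}\partial v\|_{L^2(S_\tau)} .
\end{gather*}
We shall use the following variant of \cite[Theorem 1.1]{HZ}, in which the source term lies in the dual weighted space.

\begin{thm}\label{t1}
There are $c_0,C>0$, depending only on $c_1,c_2,\delta$, with the following property. Suppose that $h^{ij}_{lm}=h^{ji}_{ml}$ and
\begin{equation}\label{hyp}
|h|\le\eta,\quad |\partial h|\le\eta W\quad\text{on }S_\tau,\qquad \eta\log T\le c_0 .
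\end{equation}
Then every $v\in H^2(S_\tau;\R^3)$ satisfies
\begin{equation}\label{kss}
\|v\|_{X(\tau)}\le C\|\partial v(0)\|_{L^2}+C(\log T)^{1/2}\|W^{-1/2}L_hv\|_{L^2(S_\tau)} .
\end{equation}
\end{thm}

\subsection{Almost global existence}
As in \cite{HZ}, the equation for a homogeneous, isotropic, hyperelastic material is
\begin{equation}\label{eq}
Lu=N(u,u),\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
where
\[
N(u,v)=\nabla\cdot g(\nabla u,\nabla v),\qquad g(\nabla u,\nabla v)^i_l=g^{ijk}_{lmn}\partial_mu^j\partial_nv^k ,
\]
and $g$ is a constant isotropic tensor with $g^{ijk}_{lmn}=g^{jik}_{mln}=g^{kji}_{nml}$.

A rotation $R\in SO(3)$ acts on a tensor field by $(\pi_Rf)(x)=R\cdot f(R^{-1}x)$, where $R$ is applied to every index. The generators are the simultaneous rotations $\wO_{ij}$, $i<j$. They differ from $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ by constant matrices. Let $\Lambda=(1-\sum\wO_{ij}^2)^{1/2}$. For $s,b>0$, let $H^{s,b}$ be the space with the norm
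\[
\|f\|_{s,b}=\|f\|_{H^s}+\|\Lambda^bf\|_{L^2}.
\]
We always take $u_0\in\dot H^1\subset L^6$, and we write $\partial u(0)=(u_1,\nabla u_0)$.

\begin{thm}\label{t2}
Let $0<b\le s$ and
\begin{equation}\label{range}
\frac3{2s}+\frac1b<1 .
\end{equation}
There exist $\kappa,\eps_0,A>0$ such that, if $\|\partial u(0)\|_{s,b}\le\eps\le\eps_0$, then \eqref{eq} has a unique classical solution with $\partial u\in C([0,T_\eps];H^{s,b})$, where
\[
T_\eps=\exp(\kappa/\eps).
\]
It satisfies $\|\partial u(t)\|_{s,b}\le A\eps$ on $[0,T_\eps]$, and it is smooth if $u_0,u_1\in C_0^\infty$.

If instead $b<s$ and $\frac3{2s}+\frac1b=1$, the same holds with $T_\eps=\exp(\kappa\eps^{-2/3})$.
\end{thm}

\begin{rem}
Theorem {\rm 1.2} of {\rm\cite{HZ}} is the case $s=b=3$. On the diagonal $s=b$, condition \eqref{range} reads $s>5/2$, which is the whole range of the classical local theory. Off the diagonal, two angular derivatives suffice if $s>3$, and any $b>1$ suffices if $s$ is large.
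\end{rem}

\subsection{The radially symmetric case}
A vector field is called radial if it has the form $\psi(r)\omega$.

\begin{thm}\label{t3}
Let $s>3/2$. There exist $\kappa,\eps_0,A>0$ such that, if $u_0,u_1$ are radial and $\|\partial u(0)\|_{H^s}\le\eps\le\eps_0$, then \eqref{eq} has a unique radial solution with $\partial u\in C([0,T_\eps];H^s)$, where $T_\eps=\exp(\kappa/\eps)$. It satisfies $\|\partial u(t)\|_{H^s}\le A\eps$ on $[0,T_\eps]$.
\end{thm}

Theorem 1.3 of \cite{HZ} is the case $s=2$.

\subsection{Sharpness}
Let $g_0=g^{111}_{111}$. The null condition of \cite{Agemi,Sideris} amounts to $g_0=0$. For $C_0^\infty$ data, the lifespan is the supremum of all $T$ such that \eqref{eq} has a solution in $C^\infty(S_T)$. Let $T_{s,b}(\eps)$ be the infimum of the lifespans of all $C_0^\infty$ data with $\|\partial u(0)\|_{s,b}\le\eps$.

\begin{thm}\label{t4}
Let $g_0\ne0$ and $s,b>0$. The following statements hold for all small $\eps>0$.
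\begin{enumerate}
\item[\rm(i)] $T_{s,b}(\eps)\le\exp(C/\eps)$.
\item[\rm(ii)] If $\frac3{2s}+\frac1b=1$, then $T_{s,b}(\eps)\le\exp(C\eps^{-2/3})$.
\item[\rm(iii)] If $\frac3{2s}+\frac1b>1$, then $T_{s,b}(\eps)\le C\eps^{-p}$ with $p=\frac{4s-2b}{2s+3b-2sb}$.
\item[\rm(iv)] If $s\le3/2$, there are radial $C_0^\infty$ data with $\|\partial u(0)\|_{H^s}\le\eps$ and arbitrarily short lifespan.
\item[\rm(v)] If $b>s>3/2$, then for any $t_0,B>0$ there are $C_0^\infty$ data with $\|\partial u(0)\|_{s,b}\le\eps$ for which no smooth solution on $S_{t_0}$ satisfies $\sup_{t\le t_0}\|\partial u(t)\|_{s,b}\le B$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $g_0\neq0$ and $s,b>0$. The conclusion of Theorem \ref{t2} with $T_\eps=\exp(\kappa/\eps)$ holds if and only if $b\le s$ and $\frac3{2s}+\frac1b<1$. Moreover, for every $s>5/2$ and $b>0$, as $\eps\to0$,
\[
\log T_{s,b}(\eps)\asymp
\begin{cases}
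\eps^{-1},&\frac3{2s}+\frac1b<1,\\[2pt]
\eps^{-2/3},&\frac3{2s}+\frac1b=1,\\[2pt]
\log(1/\eps),&\frac3{2s}+\frac1b>1.
\end{cases}
\]
\end{cor}

This follows from Theorems \ref{t2} and \ref{t4} and three observations: \eqref{range} forces $s>3/2$; we have $T_{s,b}\ge T_{s,s}$ for $b>s$; and the classical theory gives $T_{s,b}(\eps)\ge c/\eps$ for $s>5/2$.

\begin{rem}
Part {\rm(i)} is essentially John's theorem {\rm\cite{John84}}. We do not claim that the exponent $p$ is optimal, and we prove no lower bound at $s=b=5/2$. If \eqref{range} holds with $3/2<s\le5/2$, then $b>s$, and {\rm(v)} rules out any bound in $H^{s,b}$. We do not decide whether such solutions still exist almost globally in a weaker class.
\end{rem}

\section{Proof of Theorem \ref{t1}}\label{s2}
As in \cite{Zha,HZ}, we apply a radial multiplier to the two Hodge components, and we control the cross terms by weighted bounds for the Riesz transforms. A single multiplier depending on $T$ will suffice. Let $\mathcal M$ be the centered Hardy--Littlewood maximal operator.

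\begin{Lemma}\label{l21}
We have $\mathcal MW\le2W$. The operator $\mathcal M$ and the Riesz transforms are bounded on $L^2(W\,dx)$ and on $L^2(W^{-1}dx)$, uniformly in $T$.
\end{Lemma}
\begin{proof}
The function $W$ decreases in $r$, while $rW$ increases. Hence $W(y)\le(1+|x|/|y|)W(x)$. Since $1/|y|$ is superharmonic, this gives $\mathcal MW\le2W$. So $W$ is an $A_1$ weight, and $W^{\pm1}$ are $A_2$ weights, uniformly in $T$. The bounds follow from \cite[Chapter V]{Stein}.
\end{proof}

By Hardy's inequality, both sides of \eqref{kss} are continuous on $H^2(S_\tau)$. We may therefore assume $v\in C^\infty([0,\tau];C_0^\infty)$. Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto curl-free and divergence-free fields, and let $v_a=\Pi_av$. Then $\Pi_aLv=(\partial_t^2-c_a^2\Delta)v_a$. Put $F=L_hv$ and
\begin{gather*}
E=\|\partial v\|_{L^\infty_tL^2_x(S_\tau)},\qquad
Y^2=\frac1{\log T}\sum_{a=1}^2\int_{S_\tau}W\Big(|\partial v_a|^2+\frac{|v_a|^2}{r^2}\Big),\\
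\mathcal F=(\log T)^{1/2}\|W^{-1/2}F\|_{L^2(S_\tau)}.
\end{gather*}
The quantity $Y$ is finite because $\delta>0$. The energy identity is
\begin{align*}
&\frac12\frac d{dt}\int\Big(|v_t|^2+c_2^2|\nabla v|^2+(c_1^2-c_2^2)(\nabla\cdot v)^2-\langle h\nabla v,\nabla v\rangle\Big)dx\\
&\qquad=\int\Big(F\cdot v_t-\frac12\langle h_t\nabla v,\nabla v\rangle\Big)dx .
\end{align*}
Together with \eqref{hyp}, it gives
\begin{equation}\label{en}
E^2\le C\|\partial v(0)\|_{L^2}^2+C\mathcal FY+C\eta(\log T)Y^2 .
\end{equation}

We use the multiplier $M=f\partial_r+f/r$, where
\[
f(r)=\frac1{\log T}\int_0^r y^{\delta-1}(1+y)^{-\delta}(1+y/T)^{-1}\,dy .
\]
This function is concave, and
\begin{equation}\label{f}
f\le C,\qquad f'\le \frac fr\le CW,\qquad -f''\ge(1-\delta)\frac{f'}r,\qquad W\le2(\log T)f'+\frac2T .
\end{equation}
For a scalar function $\phi$, integration by parts gives
\begin{align*}
\int(\phi_{tt}-c^2\Delta\phi)M\phi\,dx={}&\frac d{dt}\int\phi_tM\phi\,dx+\int\frac{f'}2\big(\phi_t^2+c^2\phi_r^2\big)dx\\
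&+c^2\int\Big\{\Big(\frac fr-\frac{f'}2\Big)\big(|\nabla\phi|^2-\phi_r^2\big)-\frac{f''}{2r}\phi^2\Big\}dx .
\end{align*}
No term arises at the origin, since $f=O(r^\delta)$. We apply this identity to the components of $v_1$ and $v_2$ and integrate in $t$. Using \eqref{f}, Hardy's inequality and $\tau\le T$, we obtain
\begin{equation}\label{Y}
Y^2\le CE^2+C\Big|\int_{S_\tau}Lv\cdot\widetilde Mv\Big|,\qquad \widetilde Mv=\Pi_1Mv_1+\Pi_2Mv_2 .
\end{equation}
Here $Lv=F-\nabla\cdot(h\nabla v)$. By Lemma \ref{l21}, the term containing $F$ is at most $C\mathcal FY$.

For the other term we write $\widetilde Mv=Mv-\Pi_2Mv_1-\Pi_1Mv_2$. By \eqref{f},
\[
|[\nabla,M]\phi|\le CW(|\nabla\phi|+|\phi|/r).
\]
The fields $\nabla\Pi_2Mv_1$ and $\nabla\Pi_1Mv_2$ are obtained by applying products of Riesz transforms to
\[
\nabla\times Mv_1=[\nabla\times,M]v_1\qquad\text{and}\qquad\nabla\cdot Mv_2=[\nabla\cdot,M]v_2 .
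\]
Hence Lemma \ref{l21} gives $\nabla\widetilde Mv=M\nabla v+\mathcal R$ with $\|W^{-1/2}\mathcal R\|_{L^2(S_\tau)}\le C(\log T)^{1/2}Y$. By the symmetry of $h$,
\[
\int\langle h\nabla v,M\nabla v\rangle\,dx=-\frac12\int\langle(f\partial_rh+f'h)\nabla v,\nabla v\rangle\,dx .
\]
It follows that $|\int_{S_\tau}\langle h\nabla v,\nabla\widetilde Mv\rangle|\le C\eta(\log T)Y^2$. Now \eqref{en} and \eqref{Y} yield
\[
E^2+Y^2\le C\|\partial v(0)\|_{L^2}^2+C\mathcal FY+Cc_0Y^2 .
\]
For small $c_0$ this proves \eqref{kss}. \qed

\section{Proof of Theorem \ref{t2}}\label{s3}
We do not commute the equation with vector fields. Instead we cut the solution into dyadic pieces by a single parameter, which measures frequency and angular frequency together, and we apply Theorem \ref{t1} to each piece. This is Bony's paralinearization \cite{Bony} in an anisotropic form, in the spirit of \cite{Yamazaki}.

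Let $\mathsf E_j$, $j=0,1,\dots$, be the orthogonal projection onto the tensor fields of spin $j$, that is, onto the eigenspace $-\sum\wO_{kl}^2=j(j+1)$. The operators $\pi_R$ and $\mathsf E_j$ commute with $\nabla$, with the divergence, with $L$ and with radial Fourier multipliers. Isotropy means that $\pi_Rg(H,V)=g(\pi_RH,\pi_RV)$. We use two consequences of the Clebsch--Gordan rule:
\begin{itemize}
\item if $H$ and $V$ contain only spins $\le j_1$ and $\le j_2$, then $g(H,V)$ contains only spins $\le j_1+j_2$;
\item on each sphere, the components of a spin $j$ field of rank at most two are spherical polynomials of degree at most $j+2$.
\end{itemize}

Fix an even $\varphi\in C_0^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. For $\lambda,\ell\ge1$ set
\[
P_\lambda=\varphi(|D|/\lambda),\qquad Q_\ell=\sum_j\varphi\Big(\frac{j+1/2}\ell\Big)\mathsf E_j .
\]
Let $\theta(R)\in[0,\pi]$ be the angle of the rotation $R$, and write $[f]=\sup_x|f|/W$.

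\begin{Lemma}\label{l31}
We have $Q_\ell=\int_{SO(3)}q_\ell(R)\pi_R\,dR$ with $\int|q_\ell|(1+\ell\theta)\,dR\le C$. The operators $P_\lambda$ and $Q_\ell$ are uniformly bounded on $L^2(W^{\pm1}dx)$.
\end{Lemma}
\begin{proof}
The kernel of $\mathsf E_j$ is $(2j+1)\sin((j+\frac12)\theta)/\sin\frac\theta2$. By Poisson summation,
\[
q_\ell\sin\frac\theta2=-\frac d{d\theta}\sum_{j\in\mathbb Z}\varphi\Big(\frac{j+1/2}\ell\Big)e^{i(j+1/2)\theta}
=-\frac d{d\theta}\sum_{n\in\mathbb Z}(-1)^n\ell\,\widehat\varphi\big(\ell(2\pi n-\theta)\big).
\]
On $[0,\pi]$ this is $O(\ell^2(1+\ell\theta)^{-4})$. For class functions the Haar measure is $\frac2\pi\sin^2\frac\theta2\,d\theta$, and the first claim follows. The second holds because $W$ is radial and $|P_\lambda f|\le C\mathcal Mf$.
\end{proof}

\begin{Lemma}\label{l32}
Let $\lambda,\ell\ge1$, and let $f\in L^2$ be a tensor field of rank at most two with $\widehat f$ supported in $|\xi|\le\lambda$. Then
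\begin{equation}\label{b1}
\|f\|_{L^\infty}+[\nabla f]\le C\lambda[f],\qquad\|W^{-1/2}\nabla f\|_{L^2}\le C\lambda\|W^{-1/2}f\|_{L^2}.
\end{equation}
If in addition $f$ contains only spins $j\le\ell$, then
\begin{gather}
[\pi_Rf-f]\le C\ell\,\theta(R)[f],\label{b2}\\
|f(x)|\le C\min\big(\lambda^{3/2},\lambda^{1/2}\ell/r\big)\|f\|_{L^2}.\label{b3}
\end{gather}
\end{Lemma}
\begin{proof}
For \eqref{b1}, write $f=P_\lambda f$. Then use $|\nabla P_\lambda f|\le C\lambda\mathcal Mf$, Lemma \ref{l21} and $W\le r^{-1}+1$.

If $R$ ranges over the rotations about a fixed axis, then $(\pi_Rf)(x)$ is a trigonometric polynomial of degree at most $\ell$ in the angle. It is bounded by $[f]W(x)$. Bernstein's inequality for trigonometric polynomials gives \eqref{b2}.

The first bound in \eqref{b3} is Bernstein's inequality in $\R^3$. The second follows from
\[
\|f(r\cdot)\|_{L^\infty(S^2)}\le C\ell\|f(r\cdot)\|_{L^2(S^2)},\qquad
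r^2\|f(r\cdot)\|^2_{L^2(S^2)}\le2\|f\|_{L^2}\|\partial_rf\|_{L^2}.\qedhere
\]
\end{proof}

Let $\alpha=s/b\ge1$. Define
\[
J_n=P_{2^n}Q_{2^{\alpha n}}\ \ (n\ge0),\qquad J_n=0\ \ (n<0),\qquad \Delta_n=J_n-J_{n-1}.
\]
On the joint spectrum of $|D|$ and the spin, put $\varrho=\max\{|\xi|,(j+\frac12)^{1/\alpha}\}$. For $n\ge0$ the symbol of $J_n$ equals $1$ where $\varrho\le2^n$ and vanishes where $\varrho\ge2^{n+1}$. Therefore
\begin{equation}\label{LP}
\|f\|_{s,b}^2\asymp\sum_{n\ge0}4^{sn}\|\Delta_nf\|_{L^2}^2 .
\end{equation}
Also, if $H$ and $V$ have spectrum in $\{\varrho\le\mu\}$, then $g(H,V)$ has spectrum in $\{\varrho\le2\mu\}$.

The main step is the following a priori estimate.

\begin{proposition}\label{p31}
Let $u\in C^\infty([0,\tau];C_0^\infty)$ solve \eqref{eq}, where $\tau\le T$. Put
\[
e_n=\|\Delta_nu\|_{X(\tau)},\qquad d_n=\|\partial\Delta_nu(0)\|_{L^2},\qquad
\eta=\sum_{n\ge0}2^n\sup_{t\le\tau}\,[\partial\Delta_nu(t)] .
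\]
There is a constant $C$, and for each $\sigma>0$ a constant $\kappa_\sigma>0$, such that $\eta\log T\le\kappa_\sigma$ implies
\[
\|2^{\sigma n}e_n\|_{\ell^2}\le C\|2^{\sigma n}d_n\|_{\ell^2}.
\]
\end{proposition}
\begin{proof}
Fix $n$. Let $u^\lo=J_{n-3}u$ and $u^\hi=u-u^\lo$, and put $H=\nabla u^\lo$ and $V=\nabla u^\hi$. Summing the bounds \eqref{b1} and \eqref{b2} over the dyadic pieces, we get
\begin{equation}\label{HV}
|H|+[\partial H]\le C\eta,\qquad [V]\le C2^{-n}\eta,\qquad [\pi_RH-H]\le C2^{(\alpha-1)n}\theta(R)\,\eta .
\end{equation}
The last bound is where $\alpha\ge1$, that is $b\le s$, is essential.

Both $u^\lo$ and $g(H,H)$ have spectrum in $\{\varrho\le2^{n-1}\}$, and they vanish if $n\le2$. So they are annihilated by $\Delta_n$. Hence
\begin{equation}\label{para}
L\Delta_nu-2N(u^\lo,\Delta_nu)=\nabla\cdot G_n,
\end{equation}
where
\[
G_n=\Delta_ng(V,V)+2\big\{\Delta_ng(H,V)-g(H,\Delta_nV)\big\}.
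\]
We claim that at each time
\begin{equation}\label{G}
\|W^{-1/2}G_n\|_{L^2}\le C2^{-n}\eta\,\|W^{1/2}V\|_{L^2}.
\end{equation}
For $\Delta_ng(V,V)$ this follows from the bound on $[V]$ and Lemma \ref{l31}. For the commutator we may assume $n\ge3$. It suffices to replace $\Delta_n$ by $PQ=P_\lambda Q_\ell$, where $\lambda\in\{2^{n-1},2^n\}$ and $\ell=\lambda^\alpha$. We split
\begin{align*}
PQg(H,V)-g(H,PQV)={}&P\big\{Qg(H,V)-g(H,QV)\big\}\\
&+\big\{Pg(H,QV)-g(H,PQV)\big\}.
\end{align*}
By isotropy,
\[
Qg(H,V)-g(H,QV)=\int q_\ell(R)\,g(\pi_RH-H,\pi_RV)\,dR .
\]
By Lemma \ref{l31} and \eqref{HV}, its norm in $L^2(W^{-1}dx)$ is at most $C\ell^{-1}2^{(\alpha-1)n}\eta\|W^{1/2}V\|_{L^2}$. This is the bound in \eqref{G}.

Any two points $x,y$ can be joined by a path of length at most $C|x-y|$ along which $r\ge\min(|x|,|y|)$. Since $W$ is decreasing, \eqref{HV} gives
\[
|H(x)-H(y)|\le C\eta|x-y|\,(W(x)+W(y)).
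\]
Writing $P$ as a convolution, we deduce that
\[
|Pg(H,QV)-g(H,PQV)|\le C\eta\lambda^{-1}\big(W\mathcal M(QV)+\mathcal M(W\,QV)\big).
\]
Lemmas \ref{l21} and \ref{l31} now give \eqref{G}.

The Fourier transform of $G_n$ is supported in $|\xi|\le2^{n+2}$. By \eqref{b1} and \eqref{G},
\[
\|W^{-1/2}\nabla\cdot G_n\|_{L^2}\le C\eta\|W^{1/2}V\|_{L^2}.
\]
The left-hand side of \eqref{para} has the form $L_h\Delta_nu$. Here $h$ is symmetric and linear in $H$, so it satisfies \eqref{hyp} with $C\eta$ in place of $\eta$. Since $u^\hi=\sum_{m\ge n-2}\Delta_mu$, Theorem \ref{t1} gives
\[
e_n\le Cd_n+C\eta(\log T)\sum_{m\ge n-2}e_m .
\]
We multiply by $2^{\sigma n}$ and apply Young's inequality for sequences. The norm $\|2^{\sigma n}e_n\|_{\ell^2}$ is finite, because $u$ is smooth with compact support. So the last term can be absorbed if $\kappa_\sigma$ is small.
\end{proof}

We now prove Theorem \ref{t2}, with $\delta=1/2$ and $T=T_\eps$. Condition \eqref{range} is equivalent to $s>\frac32+\alpha$. The borderline case is $s=\frac32+\alpha$ with $\alpha>1$. In both cases $s>5/2$.

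Suppose first that $u_0,u_1\in C_0^\infty$. By the local theory \cite{HKM} there is a smooth solution, compactly supported in $x$. It can be continued as long as $\|\nabla u\|_{L^\infty}$ stays small and $\|\partial u\|_{H^3}$ stays bounded. Let $Z(\tau)=\|2^{sn}e_n\|_{\ell^2}$. This is a continuous function of $\tau$, and $Z(0)\le C\eps$ by \eqref{LP}.

Since $\min(1,r^{-1})\le2W$ and $1\le TW$, the estimate \eqref{b3} gives
\[
\eta\le C\sum_{n\ge0}\min\big(2^{(3/2+\alpha)n},\,T2^{5n/2}\big)e_n .
\]
If $s>\frac32+\alpha$, the Cauchy--Schwarz inequality yields $\eta\le CZ$. In the borderline case it yields
\[
\eta\le C\Big(\sum_{n\ge0}\min\big(1,T2^{-(\alpha-1)n}\big)^2\Big)^{1/2}Z\le C(\log T)^{1/2}Z .
\]
Assume $Z(\tau)\le2A\eps$. By the choice of $T_\eps$, we have $\eta\log T\le CA\kappa$ in the first case and $\eta\log T\le CA\kappa^{3/2}$ in the second. We fix $A$ large and then $\kappa$ small. Proposition \ref{p31} with $\sigma=s$ then gives $Z(\tau)\le A\eps$, and with $\sigma=3$ it bounds $\|\partial u\|_{H^3}$. By continuity, the solution exists on $[0,T_\eps]$ and
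\begin{equation}\label{final}
\sum_{n\ge0}4^{sn}\|\Delta_nu\|^2_{X(T_\eps)}\le A^2\eps^2 .
\end{equation}

General data are limits in $H^{s,b}$ of $C_0^\infty$ data: apply $J_n$ and then a radial cut-off. Let $u^{(\nu)}$ be the corresponding solutions. A difference $v=u^{(\nu)}-u^{(\nu')}$ satisfies
\begin{equation}\label{diff}
Lv=N(u^{(\nu)}+u^{(\nu')},v).
\end{equation}
This is an equation $L_hv=0$, and \eqref{hyp} holds by \eqref{b1} if $\kappa$ is small. By Theorem \ref{t1}, $\partial u^{(\nu)}$ converges in $C([0,T_\eps];L^2)$. By interpolation it converges in $C([0,T_\eps];H^{s'})$ for all $s'<s$. The limit solves \eqref{eq}, and it satisfies \eqref{final} by Fatou's lemma. Hence $\sum\partial\Delta_nu$ converges in $H^{s,b}$, uniformly in $t$. This gives the continuity and the bound, after enlarging $A$. The solution is of class $C^2$ because $s>5/2$.

Finally, let $u'$ be another solution with $\partial u'\in C([0,T_\eps];H^s)$ which agrees with $u$ up to a time $t_0$. On a short interval after $t_0$ we have $\|\partial u'\|_{H^s}\le C\eps$. There the analogue of \eqref{diff} for $u-u'$ satisfies \eqref{hyp} with $T=2$, by the Sobolev inequality. Theorem \ref{t1} shows that $u=u'$ on this interval. This proves uniqueness. \qed

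\section{Proof of Theorem \ref{t3}}\label{s4}
For radial solutions no angular decomposition is needed, and we use the singularity of $W$ at the origin instead. Fix $0<\delta<\min(1,s-\frac32)$, and let $J_n=P_{2^n}$ for $n\ge0$. Proposition \ref{p31} remains true for this choice. Its proof is the same with $Q=I$ and $\varrho=|\xi|$, and the last bound in \eqref{HV} is not used.

If $u$ is radial, then $\partial\Delta_nu$ has spin zero. Thus \eqref{b3} holds with $\ell=1$. Since
\[
\min\big(2^{3n/2},2^{n/2}/r\big)\le C2^{(1/2+\delta)n}W,
\]
we obtain
\begin{equation}\label{rad}
2^n[\partial\Delta_nu(t)]\le C2^{(3/2+\delta)n}\|\partial\Delta_nu(t)\|_{L^2}.
\end{equation}
Hence $\eta\le C\|2^{sn}e_n\|_{\ell^2}$.

Radial $C_0^\infty$ data have radial solutions, by uniqueness and rotation invariance. The continuity argument of Section \ref{s3} gives \eqref{final} for them. For general radial data we pass to the limit through \eqref{diff} as before. The limit solves \eqref{eq} because $H^{s'}$ is an algebra for $s'>3/2$.

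For uniqueness, let $u'$ be any radial solution with $\partial u'\in C([0,T_\eps];H^s)$. By \eqref{b1} and \eqref{rad}, at each time
\[
|\nabla u'|+[\partial\nabla u']\le C\|\partial u'\|_{H^s}.
\]
Moreover $u-u'\in H^2(S_{T_\eps})$, by the equation. So the last paragraph of Section \ref{s3} applies, with this estimate in place of the Sobolev inequality. \qed

\section{Proof of Theorem \ref{t4}}\label{s5}
After rescaling $t$, and replacing $u$ by $-u$ if necessary, we may assume that $c_1=1$ and $g_0<0$.

We first show that the breakdown of an outgoing spherical wave depends only on the data in a very narrow cone. The argument combines John's method of characteristics \cite{John84} with a localization by domains of dependence, as in \cite{Lindblad,ACY}. We then cut off the data outside this cone. The resulting pulses resemble the Knapp examples used in \cite{Sterbenz}.

\begin{proposition}\label{p51}
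There are constants $K,C_*>0$ with the following property. Let $\Phi\in C_0^\infty(-1,1)$ satisfy
\[
m:=\max\Phi''=\max|\Phi''|\in(0,1],
\]
and let $r_0\ge C_*/m$. Suppose that $u_0,u_1\in C_0^\infty$ vanish for $r\ge r_0+1$ and that
\[
u_0=\Phi(r-r_0)\frac\omega r,\qquad u_1=-\Phi'(r-r_0)\frac\omega r\qquad\text{for }x_1\ge r_0-K .
\]
Then the lifespan is at most $r_0\exp\big(5/(|g_0|m)\big)$.
\end{proposition}
\begin{proof}
Put $C_1=5/|g_0|$ and $\rho=r_0+t$. Define $T_1$ by $\log(1+T_1/r_0)=C_1/m$, and suppose that $u$ is a smooth solution on $S_{T_1}$.

\emph{Step 1: set-up.} For an equation $L_hv=0$ with $h$ small and symmetric, the energy flux in any direction is at most $1+C|h|$ times the energy density. This follows from the Cauchy--Schwarz inequality for the positive quadratic form that defines the potential energy. By the usual local energy argument, $u=0$ for $r\ge\rho+1$. Likewise, where $\nabla u$ is small, solutions of the linearized equation $Lv=2N(u,v)$ propagate with speed at most $1+C_0|\nabla u|$.

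Wherever $u=\psi(t,r)\omega$, we have $\nabla u=\psi_r\,\omega\otimes\omega+(\psi/r)(I-\omega\otimes\omega)$. On the $x_1$-axis, \eqref{eq} then becomes
\[
\psi_{tt}=c^2\psi_{rr}+\frac2r\Big(\psi_r-\frac\psi r\Big)+\frac1r\,\mathcal Q_1\Big(\psi_r,\frac\psi r\Big),
\]
where $c^2-1-2g_0\psi_r$ is a constant multiple of $\psi/r$ and $\mathcal Q_1$ is a quadratic form. For $\phi=r\psi$ this reads
\begin{equation}\label{phi}
\phi_{tt}-c^2\phi_{rr}=G,\qquad c^2=1+2g_0\frac{\phi_r}r+g_1\frac\phi{r^2},\qquad
G=-\frac{2\phi}{r^2}+\mathcal Q\Big(\frac{\phi_r}r,\frac\phi{r^2}\Big),
\end{equation}
with a constant $g_1$ and a quadratic form $\mathcal Q$. We enlarge $C_0$ so that also $|c-1|\le C_0|\nabla u|$. Put
\[
K=2+8C_0C_1,\qquad a(t)=\rho-K+4C_0m\log(\rho/r_0).
\]
Below, $C$ may depend on $K$, but not on $\Phi$, $m$, $r_0$ or $C_*$. The constant $C_*$ is chosen large at the end.

Define $\phi(t,r)=ru^1(t,re_1)$, define $c$ by \eqref{phi}, and let
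\[
D_\pm=\partial_t\pm c\partial_r,\qquad w=-D_-\phi_r,\qquad y=D_+\phi_r .
\]
We claim that for $0\le t\le T_1$
\begin{equation}\label{boot}
|\partial u|\le\frac{4m}\rho\ \text{ for }x_1\ge a(t),\qquad |y|\le m\ \text{ and }\ w\ge-4m\ \text{ for }r\ge a(t).
\end{equation}
We have $|\Phi|,|\Phi'|\le m$. At $t=0$ we have $y=(c-1)\Phi''$ and $w=(c+1)\Phi''$, so \eqref{boot} holds strictly there. We assume \eqref{boot} on $[0,\tau]$ and improve it.

\emph{Step 2: symmetry.} The fields $\wO_{ij}u$ solve the linearized equation, and their data vanish for $x_1\ge a(0)$. Since $a'=1+4C_0m/\rho$, they vanish for $x_1\ge a(t)$. Each sphere centered at the origin meets this half-space in a cap around the $x_1$-axis, if at all. Hence $u=\phi\,\omega/r$ there, and \eqref{phi} holds for $r\ge a(t)$.

\emph{Step 3: the incoming wave.} In the region $r\ge a(t)$, the function $\phi$ is supported in the strip $\rho-K\le r\le\rho+1$. By \eqref{boot}, $|\phi|+|\partial\phi|\le Cm$. From \eqref{phi} we compute
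\[
D_+w=(D_-c)\phi_{rr}-G_r,\qquad D_-y=(D_+c)\phi_{rr}+G_r,\qquad D_+\phi_t=cy+G,
\]
where $\phi_{rr}=(w+y)/(2c)$. Moreover,
\begin{gather*}
D_+c=\frac{g_0y}{cr}+O(m\rho^{-2}),\qquad D_-c=-\frac{g_0w}{cr}+O(m\rho^{-2}),\\
|G|\le Cm\rho^{-2},\qquad |G_r|\le Cm\rho^{-2}(1+|w|).
\end{gather*}
Backward characteristics of both families stay in $r\ge a(t)$. A backward $D_-$-characteristic reaches $r=\rho+1$ or $t=0$ within time $K+1$. Along it, $\int w\,dt$ is a difference of two values of $\phi_r$, and $|w|\le w+8m$. So $\int(1+|w|)\,dt\le C$. We also have
\[
|D_-y|\le C\big(\rho^{-1}|y|+m\rho^{-2}\big)(1+|w|),\qquad |y(0,\cdot)|\le Cm/r_0 .
\]
Gronwall's inequality gives
\begin{equation}\label{y}
|y|\le Cm\rho^{-2}+Cmr_0^{-1}\mathbf 1_{\{t\le K+1\}} .
\end{equation}
In particular $|y|\le m/2$. Integrating $D_+\phi_r=y$ and $D_+\phi_t=cy+G$, we get $|\phi_r|,|\phi_t|\le m+Cm/r_0$. By Step 2 this implies $|\partial u|\le2m/\rho$ for $x_1\ge a(t)$.

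\emph{Step 4: the outgoing wave.} By \eqref{y},
\begin{equation}\label{ric}
D_+w=\frac{|g_0|}{2c^2r}w^2+O\big(m\rho^{-2}(1+|w|)\big)\ge\frac{|g_0|}{3\rho}w^2-Cm\rho^{-2}.
\end{equation}
So $w$ decreases by at most $Cm/r_0$ along a $D_+$-characteristic, and $w\ge-3m$. All the bounds in \eqref{boot} are improved, so \eqref{boot} holds up to $T_1$.

Now follow the $D_+$-characteristic from a point where $\Phi''=m$. It satisfies $r\ge\rho-1-4C_0C_1>a(t)$ for $t\le T_1$. Initially $w\ge3m/2$, so $w\ge m$ along it. Since $r_0\ge C_*/m$, the inequality \eqref{ric} gives $D_+w\ge|g_0|w^2/(4\rho)$. Integrating, we find
\[
\frac1m\ge\frac{|g_0|}4\log\Big(1+\frac{T_1}{r_0}\Big)=\frac5{4m},
\]
which is a contradiction.
\end{proof}

Fix $\Theta\in C_0^\infty(-1,1)$ with $\Theta''(0)=\max|\Theta''|=1$. For $\lambda,\ell\ge1$ and $r_0\ge2(K+1)\ell^2$, let $\chi_\ell=\varphi(\ell^2(1-\omega_1))$ and
\[
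u_0^{\lambda,\ell}=\lambda^{-2}\Theta(\lambda(r-r_0))\chi_\ell\frac\omega r,\qquad
u_1^{\lambda,\ell}=-\lambda^{-1}\Theta'(\lambda(r-r_0))\chi_\ell\frac\omega r .
\]
If $x_1\ge r_0-K$ and $r\le r_0+1$, then $1-\omega_1\le(K+1)/(r_0-K)\le\ell^{-2}$. So $\chi_\ell=1$ there, and the cut-off does not affect the hypothesis of Proposition \ref{p51}.

The field $f^{\lambda,\ell}=(u_1^{\lambda,\ell},\nabla u_0^{\lambda,\ell})$ has size $O(\lambda^{-1}r_0^{-1})$, and its support has volume $O(\lambda^{-1}r_0^2\ell^{-2})$. Each $\nabla$ costs a factor $\lambda$, and each $\wO$ costs a factor $\ell$. By interpolation, for all $\sigma\ge0$ and uniformly in $r_0$,
\begin{equation}\label{block}
\|f^{\lambda,\ell}\|_{H^\sigma}\le C\lambda^{\sigma-3/2}\ell^{-1},\qquad
\|\Lambda^\sigma f^{\lambda,\ell}\|_{L^2}\le C\lambda^{-3/2}\ell^{\sigma-1}.
\end{equation}
We also use the scaling $u_\mu(t,x)=\mu^{-1}u(\mu t,\mu x)$. It preserves \eqref{eq} and divides the lifespan by $\mu$.

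\begin{proof}[Proof of {\rm(i)} and {\rm(iv)}]
Take the radial data of Proposition \ref{p51} with $\Phi=m\Theta$ and $r_0=C_*/m$, without angular cut-off. Their norm is at most $Cm$, and their lifespan is at most $\exp(C/m)$. This proves (i). For $s\le3/2$ and $\mu\ge1$ we have $\|\partial u_\mu(0)\|_{H^s}\le C\|\partial u(0)\|_{H^{3/2}}$. Letting $\mu\to\infty$ proves (iv).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $s=\frac32+\alpha$, where $\alpha=s/b$. For an integer $n_0\ge1$ let $r_0=2(K+1)4^{\alpha n_0}+C_*n_0$, and take
\[
(u_0,u_1)=n_0^{-2}\sum_{n=1}^{n_0}\big(u_0^{2^n,2^{\alpha n}},u_1^{2^n,2^{\alpha n}}\big).
\]
Proposition \ref{p51} applies with $\Phi(q)=n_0^{-2}\sum_{n=1}^{n_0}4^{-n}\Theta(2^nq)$ and $m=1/n_0$. So the lifespan is at most $\exp(Cn_0)$.

Let $f_n=f^{2^n,2^{\alpha n}}$, and let $\mathcal B$ be the self-adjoint operator $(1-\Delta)^{s/2}+\Lambda^b$. By \eqref{block}, $\|f_n\|_{L^2}\le C2^{-sn}$ and $\|\mathcal B^2f_n\|_{L^2}\le C2^{sn}$. Hence
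\[
|\langle\mathcal Bf_n,\mathcal Bf_{n'}\rangle|\le C2^{-s|n-n'|},
\]
and so $\|\partial u(0)\|_{s,b}\le Cn_0^{-2}n_0^{1/2}=Cn_0^{-3/2}$. It remains to choose $n_0\asymp\eps^{-2/3}$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Take the data $(u_0^{1,\ell},u_1^{1,\ell})$ with $r_0=(2K+2+C_*)\ell^2$. Here $m=1$, so the lifespan is at most $C\ell^2$. Rescale with $\mu=\ell^{b/s}$. The lifespan becomes at most $C\ell^{2-b/s}$, and by \eqref{block}
\[
\|\partial u_\mu(0)\|_{s,b}\le C\mu^{-3/2}\ell^{-1}(\mu^s+\ell^b)\le C\ell^{\,b-1-3b/(2s)} .
\]
The last exponent is negative. Choosing $\ell$ so that the right-hand side equals $\eps$ gives (iii).
\end{proof}

\begin{proof}[Proof of {\rm(v)}]
Choose $\zeta\in C_0^\infty(\R^3;\R^3)$ with $\nabla\zeta(e_1)=e_1\otimes e_1$ and $\nabla\zeta(-e_1)=0$. Let $U$ be the local solution with data $(\eps'\zeta,0)$, where $0<\eps'\ll\eps$. The matrix
\[
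c_2^2|\xi|^2\delta_{ij}+(1-c_2^2)\xi_i\xi_j+2g^{ijk}_{lmn}\xi_l\xi_m\partial_nU^k
\]
has a simple largest eigenvalue $c(t,x,\xi)^2$ for $\xi\neq0$. It satisfies
\[
c(0,e_1,e_1)^2=1+2g_0\eps'+O(\eps'^2)\ne1=c(0,-e_1,-e_1)^2 .
\]
Near $\{0\}\times S^2$, solve $\vartheta_t+c(t,x,\nabla\vartheta)=0$ with $\vartheta(0,x)=r$. For small $t_1\in(0,t_0]$ we then have $\vartheta(t_1,e_1)\ne\vartheta(t_1,-e_1)$. So $\Omega_{ij}\vartheta(t_1,x_*)\neq0$ for some $x_*\in S^2$ and some $i,j$.

We use Lax's construction for a simple characteristic \cite{Lax}. For small $t_1$ it gives smooth amplitudes $a_0,a_1$, compactly supported in $x$ within the domain of $\vartheta$, with $a_0\ne0$ on $[0,t_1]\times S^2$, such that
\[
V=\mathrm{Re}\big\{e^{i\lambda\vartheta}(\lambda^{-1}a_0+\lambda^{-2}a_1)\big\}
\quad\text{satisfies}\quad\|LV-2N(U,V)\|_{L^2}=O(\lambda^{-1})
\]
on $[0,t_1]$. Here $a_0$ is an eigenvector of the above matrix, and its transport equation is the solvability condition for $a_1$.

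Put $\bar u=U+\eps''\lambda^{-s}V$. The initial phase is radial, so $\|\partial V(0)\|_{s,b}\le C\lambda^s$. We can therefore fix $\eps''>0$ so that $\|\partial\bar u(0)\|_{s,b}\le\eps$ for all $\lambda\ge1$. On $[0,t_1]$,
\[
\|\partial\bar u\|_{H^s}+\|\partial\nabla\bar u\|_{L^\infty}\le C,\qquad
\|L\bar u-N(\bar u,\bar u)\|_{L^2}\le C(\lambda^{-s-1}+\lambda^{1-2s})=o(\lambda^{-s}).
\]

Suppose that for every $\lambda$ there is a smooth solution $u$ on $S_{t_1}$ with the same data as $\bar u$ and with $\|\partial u(t)\|_{s,b}\le B$. The difference $z=u-\bar u$ has zero data and satisfies
\[
Lz=2N(\bar u,z)+N(z,z)+\mathcal E,\qquad \mathcal E=N(\bar u,\bar u)-L\bar u .
\]
Add $\int\langle g(\nabla\bar u+\frac13\nabla z,\nabla z),\nabla z\rangle\,dx$ to the linear energy of $z$. The time derivative of the sum is
\[
\int\big(\langle g(\nabla\bar u_t,\nabla z),\nabla z\rangle+\mathcal E\cdot z_t\big)\,dx .
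\]
As long as $\|\nabla z\|_{L^\infty}$ is small, Gronwall's inequality gives $\|\partial z\|_{L^2}=o(\lambda^{-s})$. Since $\partial z$ is bounded in $H^s$ and $s>3/2$, interpolation then gives $\|\nabla z\|_{L^\infty}=o(1)$. By continuity, both bounds hold on $[0,t_1]$ for large $\lambda$.

At time $t_1$ let $\Psi=\beta a_0e^{i\lambda\vartheta}$, where $\beta\ge0$ is a bump function supported close to $x_*$. By non-stationary phase, $|\langle\partial_tV,\Psi\rangle|$ tends to $\frac12\int\beta|\vartheta_t||a_0|^2dx>0$. On the other hand, repeated integration by parts with $\wO_{ij}$ gives $\|\Lambda^{-q}\Psi\|_{L^2}\le C\lambda^{-q}$ for integers $q\ge0$. By interpolation the same holds for $q=b$. Therefore
\[
\eps''\lambda^{-s}|\langle\partial_tV,\Psi\rangle|
\le\|\Lambda^b\partial_t(u-U)\|_{L^2}\|\Lambda^{-b}\Psi\|_{L^2}+C\|\partial z\|_{L^2}
\le C\lambda^{-b}+o(\lambda^{-s}).
\]
Since $b>s$, this is impossible for large $\lambda$. This proves (v), and Theorem \ref{t4} follows.
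\end{proof}

\end{document}
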